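\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\MM}{\mathsf M}
\newcommand{\hh}{\mathfrak h}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\nn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\spz}{\rightsquigarrow}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Infl}{Infl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\perm}{perm}
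\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}

\title[Permutation modules over commutative group schemes]{The Balmer spectrum of permutation modules over commutative group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Balmer spectrum of the homotopy category of permutation modules of every finite commutative group scheme over an algebraically closed field $k$ of characteristic $p$, with coefficients in any commutative Noetherian $k$-algebra. The points come from semisimple sections, and the specializations are generated by the sections killed by Verschiebung. In contrast with finite groups, the cohomological variety need not embed in the spectrum, and the spectrum need not be Noetherian. As an application, the Krull dimension of the spectrum for the $p^n$-torsion of an abelian variety is bounded in $n$ if and only if all Newton slopes lie in $\{0,\frac12,1\}$.
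\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $R$ be a commutative Noetherian $k$-algebra. For a finite group $G$, the tensor-triangular geometry of the bounded homotopy category $\K(G;R)$ of permutation modules is by now well understood. Balmer and Gallauer computed its spectrum over a field \cite{BG25a}. Dubey and G\'omez passed to Noetherian ground rings \cite{DG25}, and G\'omez and Miller have recently identified the spectrum with the projective spectrum of a twisted cohomology ring \cite{GM26}. In all of these works the spectrum is a disjoint union of cohomological varieties of Weyl groups.

For the derived category of all representations, the step that followed finite groups was the passage to finite group schemes \cite{FP07,BIKP18}. To our knowledge, this step has not been taken for permutation modules. Here we take it for all finite \emph{commutative} group schemes.

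What goes wrong for a non-reduced group scheme? There is no tensor induction along an infinitesimal quotient, so the Koszul objects of \cite{BG25a,DG25} are missing. Restriction is no longer a separable extension. Subgroups move in families, so there may be infinitely many indecomposable permutation modules. Moreover, the expected answer is false. For the Frobenius kernel $\alpha_{p^n}$ of $\mathbb G_a$, the cohomological variety is an affine space of dimension $n$, while the spectrum of $\K(\alpha_{p^n};k)$ has just $2n+1$ points. The lost points leave a trace, in the form of specializations that have no counterpart for finite groups.

Let us describe our results.

\subsection*{The spectrum as a set}
The multiplicative part of $G$ has no effect on the spectrum (Remark \ref{rem:mult}), so we take $G$ to be unipotent. We call $G$ \emph{elementary} if it is a product of copies of $\alpha_p$ and $\mathbb Z/p$, and \emph{additive} if its Verschiebung is zero. Put
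\[
\hh(G)=\Ext^1(G,\mathbb G_a)\subseteq H^2(G;k),\qquad S(G)=R\otimes_k\Sym\hh(G).
\]
The space $V_G=\Spec^hS(G)$ is the cohomological variety of $G$ over $R$. Each maximal subgroup $N<G$ gives a class $\zeta_N\in\hh(G)$, inflated from $G/N$.

Modular fixed points attach a prime $\PP(H,K,\pp)$ of $\K(G;R)$ to every pair of subgroups $K\le H$ of $G$ and every $\pp\in V_{H/K}$. We call the triple $(H,K,\pp)$ \emph{reduced} if $H/K$ is elementary and $\pp$ contains none of the classes $\zeta_N$ of $H/K$. The following is Theorem \ref{thm:set}.

\begin{theorem}\label{thm:A}
The assignment $(H,K,\pp)\mapsto\PP(H,K,\pp)$ is a bijection from the set of reduced triples to $\Spc(\K(G;R))$.
\end{theorem}

\subsection*{Topology of the spectrum}
We first name the way in which a cohomological prime can go to infinity.

\begin{definition}\label{def:degen}
Let $C\le G$, $\qq\in V_G$ and $\rr\in V_{G/C}$. Take a variable $z_N$ for each maximal subgroup $N<G$ with $C\not\le N$. We say that $\qq$ \emph{degenerates to $\rr$ along $C$} if the following hold.
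\begin{enumerate}
\item None of the corresponding classes $\zeta_N$ lies in $\qq$.
\item If a polynomial $f\in S(G/C)[z_N]_N$ vanishes in the fraction field of $S(G)/\qq$ under $z_N\mapsto\zeta_N^{-1}$, then its constant term $f(0)$ lies in $\rr$.
\end{enumerate}
\end{definition}

Write $\Phi(H)$ for the intersection of the maximal subgroups of $H$.

\begin{definition}\label{def:move}
There is a \emph{move} from a reduced triple $(H,K,\pp)$ to a reduced triple $(H',K',\pp')$ if
\begin{enumerate}
\item[(M1)] $H'\le H$ and $H/K'$ is additive;
\item[(M2)] $K\le K'+\Phi(H)$;
\item[(M3)] $\pp$ degenerates, along $(K+K')/K\le H/K$, to the preimage of $\pp'$ under $S(H/(K+K'))\to S(H'/K')$.
\end{enumerate}
\end{definition}

Our main result combines Theorem \ref{thm:moves} and Proposition \ref{prop:patch}. By \cite{Bal05}, it classifies the thick tensor ideals of $\K(G;R)$.

\begin{theorem}\label{thm:B}
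The point $\PP(H',K',\pp')$ lies in the closure of $\PP(H,K,\pp)$ if and only if a finite sequence of moves leads from the second reduced triple to the first. A subset of the spectrum is closed if and only if it is stable under moves and closed in the constructible topology, which has the explicit generators of Proposition \ref{prop:patch}.
\end{theorem}

A single move is not enough in general; see Example \ref{ex:three}. The spectrum is Noetherian exactly when $\alpha_p\times\alpha_p$ is not a section of $G$ (Corollary \ref{cor:noeth}).

\subsection*{Examples}
Let $R=k$. The closures of the points $\PP(H,\Phi(H),0)$ have a closed description (Theorem \ref{thm:soft}). It shows that the spectrum is irreducible if and only if every quotient of $G$ of order $p^2$ is additive. For a finite abelian $p$-group this only happens in the elementary case, but for infinitesimal groups it happens often. This has an arithmetic consequence, proved as Theorem \ref{thm:newton}.

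\begin{theorem}\label{thm:C}
Let $A$ be an abelian variety over $k$. The Krull dimension of $\Spc(\K(A[p^n];k))$ is bounded independently of $n$ if and only if every Newton slope of $A$ is $0$, $\frac12$ or $1$.
\end{theorem}

\subsection*{Earlier work and scope}
For constant groups, Theorems \ref{thm:A} and \ref{thm:B} give back the abelian case of the descriptions in \cite{BG25a,DG25}. Non-Noetherian spectra of permutation modules first appeared for profinite groups in \cite{BG25b}.

Modular fixed points, the invertible objects of Section \ref{sec:inv} and the nilpotence argument of Lemma \ref{lem:nil} are adapted from \cite{BG25a}. Lemma \ref{lem:fg} is a one-variable form of \cite[Theorem C]{GM26}, and its use in lifting specializations follows Lau \cite{Lau23}. Proposition \ref{prop:between} is in the spirit of the Tate intermediate value theorem of Balmer and Sanders \cite{BS25}. We prove all of these in the form needed. The new ingredients are the use of relative derived categories to produce specializations, and the vanishing in Lemma \ref{lem:uniform}, which excludes the remaining ones without Koszul objects.

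We do not settle the problem for non-commutative group schemes. Our arguments rest on the Mackey formula of Lemma \ref{lem:mackey}, which is not available there.

\subsection*{Notation and Conventions}
We write `tt' for `tensor-triangular' or `tensor-triangulated'. All tt-categories are essentially small and rigid, and $\langle-\rangle$ denotes a thick tensor ideal. We write $\PP\spz\QQ$ if $\QQ$ lies in the closure of $\PP$, that is, if $\QQ\subseteq\PP$. Complexes are graded homologically.

A homomorphism $A\to\End^*(\one)$ from an evenly graded commutative ring gives a continuous map $\Comp$ to $\Spec^hA$. A homogeneous $f$ lies in $\Comp(\PP)$ if and only if $\cone(f)\notin\PP$. This map is natural in the tt-category \cite[Theorem 5.3]{Bal10}. The letters $\pp,\qq,\rr$ denote homogeneous primes.

\section{Preliminaries}

\begin{convention}
Unless we say otherwise, a \emph{group} is a finite commutative unipotent group scheme over $k$, and subgroups are closed. Groups form an abelian category of finite length whose simple objects are $\alpha_p$ and $\mathbb Z/p$. Thus the elementary groups are the semisimple ones, and $G/\Phi(G)$ is the largest elementary quotient of $G$. We write $\ell(G)$ for the length and $kG=\mathcal O(G)^*$ for the group algebra. It is commutative and local, and it is free over $kH$ for every $H\le G$.
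\end{convention}

\begin{recollection}\label{rec:dieudonne}
The contravariant Dieudonn\'e module $\MM(G)$ gives an exact anti-equivalence between groups and $W(k)[F,V]$-modules of finite length on which $V$ is nilpotent \cite[Chapter V]{DG70}. Quotients of $G$ correspond to submodules of $\MM(G)$. The group $G$ is additive if and only if $V\MM(G)=0$, and its largest additive subgroup has module $\MM(G)/V\MM(G)$. The injective resolution $0\to\mathbb G_a\to CW\xrightarrow{V}CW\to0$ by unipotent Witt covectors gives a natural semilinear isomorphism
\begin{equation}\label{eq:h}
\hh(G)=\Ext^1(G,\mathbb G_a)\cong\MM(G)/V\MM(G).
\end{equation}

By the structure theorem for infinitesimal groups, applied to the Cartier dual,
\[
kG\cong k[t_1,\dots,t_n]/(t_1^{q_1},\dots,t_n^{q_n})
\]
for powers $q_i>1$ of $p$. The subspace $\hh(G)\subseteq H^2(G;k)$ consists of the classes of symmetric cocycles. These also classify the commutative square-zero extensions of $kG$ by $k$, so the $n$ periodicity classes of the tensor factors form a basis of $\hh(G)$. By the K\"unneth formula, $H^*(G;R)$ is finite over $S(G)$, and the two rings have the same homogeneous spectrum $V_G$.
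\end{recollection}

\begin{lemma}\label{lem:h}
Let $H\le G$.
\begin{enumerate}
\item The sequence $\hh(G/H)\to\hh(G)\to\hh(H)\to0$ is exact. If $G$ is additive, the first map is injective.
\item If $H$ is the largest additive subgroup, then $\hh(G)\to\hh(H)$ is bijective.
\item If $G$ is not additive, then $\hh(G/M)\to\hh(G)$ is zero for some maximal subgroup $M$. Such an $M$ contains every additive subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from \eqref{eq:h}. For (3), choose $M$ so that $\MM(G/M)$ is a simple submodule of $V\MM(G)$. If an additive subgroup $B$ were not contained in $M$, it would surject onto $G/M$. Then $\hh(G/M)\to\hh(B)$ would be injective by (1), although it factors through $\hh(G)$.
\end{proof}

\begin{definition}
Let $\operatorname{mod}(G)$ be the category of $RG$-modules of the form $R\otimes_kX$, where $X$ is a finite-dimensional $kG$-module. Let $\perm(G)$ be its full subcategory of finite sums of the modules $R(G/H)=RG\otimes_{RH}R$ for $H\le G$. We put
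\[
\K(G)=\K(G;R)=\mathbf K_b(\perm(G))\ \subseteq\ \widetilde\K(G)=\mathbf K_b(\operatorname{mod}(G)).
\]
Idempotent completion does not change spectra, so we do not perform it.
\end{definition}

\begin{lemma}\label{lem:mackey}
Let $H,L\le G$ and $n=[G:H]$. For $x,y\in\widetilde\K(H)$ we have
\[
\Res_H\Ind_Hx\cong x^{\oplus n},\qquad \Ind_Hx\otimes\Ind_Hy\cong\Ind_H(x\otimes y)^{\oplus n}.
\]
The module $\Res_HR(G/L)$ is a nonzero multiple of $R(H/H\cap L)$, and the module $R(G/H)\otimes R(G/L)$ is a nonzero multiple of $R(G/H\cap L)$.
\end{lemma}

\begin{proof}
Since $kG$ is commutative, a $kH$-basis of $kG$ gives the first isomorphism, naturally in $x$. The algebra $k(G/L)$ is free over the image $k(H/H\cap L)$ of $kH$. The two statements about tensor products then follow from the projection formula.
\end{proof}

The modules $R(G/H)$ are self-dual, so $\K(G)$ is a rigid tt-category. It is stable under restriction, induction and inflation.

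\begin{remark}\label{rem:mult}
A finite commutative group scheme over $k$ is a product $G_m\times G$ of a diagonalizable one and a unipotent one, and its subgroups split accordingly. Up to summands, every complex of permutation modules for $G_m\times G$ is a sum of objects $\chi\otimes x$, with $\chi$ a character of $G_m$ and $x\in\K(G)$. The characters are invertible, so inflation identifies the two spectra.
\end{remark}

\begin{recollection}\label{rec:loc}
Let $\xi\colon J\to\one$ be a morphism in a tt-category $\K$. Suppose that $J$ is invertible, or that $\xi$ is the fiber of a coevaluation $\one\to c\otimes c^\vee$. In the second case $\xi\otimes c=0$ and $\langle\cone\xi\rangle=\langle c\rangle$. In both cases $\langle\cone\xi\rangle$ consists of the objects $z$ with $\xi^{\otimes n}\otimes z=0$ for large $n$; see \cite[Section 2]{Bal10}. Hence the maps $\xi^{\otimes n}\otimes x$ are cofinal among the maps to $x$ with cone in this ideal, and
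\begin{equation}\label{eq:loc}
\Hom_{\K/\langle\cone\xi\rangle}(x,y)=\colim_n\Hom_\K(J^{\otimes n}\otimes x,y).
\end{equation}
\end{recollection}

\begin{lemma}\label{lem:ff}
If $\K\to\LL$ is a fully faithful tt-functor and $\mathcal I\subseteq\K$ is a tt-ideal, then $\K/\mathcal I\to\LL/\langle\mathcal I\rangle$ is fully faithful.
\end{lemma}

\begin{proof}
The ideal $\mathcal I$ is a directed union of ideals $\langle c\rangle$. For these, apply \eqref{eq:loc} on both sides.
\end{proof}

\begin{recollection}\label{rec:relative}
For $C\le G$, let $\D(G,C)$ be the Verdier quotient of $\widetilde\K(G)$ by the tt-ideal of complexes that are contractible over $C$. Let $P\to\one$ be the inflation of a free resolution of $k$ over $k(G/C)$, with scalars extended to $R$. This map is a homotopy equivalence over $C$, and the terms of $P\otimes x$ are induced from $C$. So $P\otimes x$ is a relatively projective resolution of $x$, and
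\begin{equation}\label{eq:rel}
\Hom_{\D(G,C)}(x,y)=\Hom_{\mathbf K(RG)}(P\otimes x,y).
\end{equation}
This group vanishes if, for some $m$, the complex $x$ lives in degrees $\ge m$ and $y$ lives in degrees $<m$.

We write $\D(G)=\D(G,0)$. It is a full subcategory of $\mathbf D_b(RG)$, generated by $\one$. There are tt-functors
\[
\D(G/C)\xrightarrow{\Infl}\D(G,C)\longrightarrow\D(G).
\]
By \eqref{eq:rel}, $\Hom^*_{\D(G,C)}(\one,y)=\Ext^*_{R(G/C)}(R,y^C)$. By d\'evissage, this is a finite $S(G/C)$-module.
\end{recollection}

\begin{recollection}\label{rec:coh}
The map $\Comp\colon\Spc(\D(G))\to V_G$ is a homeomorphism. For a finite $p$-group this follows from Lau's theorem \cite{Lau23}; see \cite[Recollection 5.3]{DG25}. The general case reduces to that one, because $kG$ is isomorphic as an algebra to the group algebra of an abelian $p$-group.

Indeed, the unit generates $\D(G)$, so all thick subcategories are ideals for either tensor product. Let $V(x)$ be the Zariski support of $\Hom^*(\one,x)$. The group case says that $x$ lies in the thick subcategory generated by $y$ exactly when $V(x)\subseteq V(y)$, and this statement does not involve the tensor product. Comparing $x$ with a Koszul object gives $\supp(x)=\Comp^{-1}V(x)$, so $\Comp$ is an embedding. It is onto by \cite[Theorem 7.3]{Bal10}.
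\end{recollection}

\section{Restriction, inflation and modular fixed points}

\begin{proposition}\label{prop:res}
For $H\le G$, the map $\rho_H=\Spc(\Res_H)$ is a closed embedding with image $\supp R(G/H)$. Moreover, $x\in\QQ$ if and only if $\Ind_Hx\in\rho_H(\QQ)$.
\end{proposition}

\begin{proof}
The last claim follows from $\Res_H\Ind_Hx\cong x^{\oplus n}$, and it shows that $\rho_H$ is injective with image inside $\supp R(G/H)$. Conversely, suppose $R(G/H)\notin\PP$. By Lemma \ref{lem:mackey}, $\QQ=\{x\mid\Ind_Hx\in\PP\}$ is a prime of $\K(H)$, and
\[
\rho_H(\QQ)=\{y\mid R(G/H)\otimes y\in\PP\}=\PP .
\]
Finally, $\rho_H(\supp x)=\supp\Ind_Hx$ is closed for every $x$.
\end{proof}

\begin{notation}
Let $\PP$ be a prime of $\K(G)$. The subgroups $H$ with $R(G/H)\notin\PP$ are closed under intersection and under enlargement, by Lemma \ref{lem:mackey}. Let $H(\PP)$ be the least one. Thus $\PP\in\supp R(G/H)$ if and only if $H(\PP)\le H$, and $\PP\spz\QQ$ implies $H(\QQ)\le H(\PP)$. Put
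\[
U(G)=\{\PP\mid H(\PP)=G\}=\{\PP\mid R(G/N)\in\PP\text{ for all maximal }N<G\}.
\]
Proposition \ref{prop:res} gives
\begin{equation}\label{eq:strata}
\Spc(\K(G))=\bigsqcup_{H\le G}\rho_H(U(H)).
\end{equation}
For $K\le G$, we write $\pi_K\colon\Spc(\K(G))\to\Spc(\K(G/K))$ for the map induced by inflation.
\end{notation}

\begin{proposition}\label{prop:frattini}
Let $\Phi=\Phi(G)$. Then $\pi_\Phi^{-1}(U(G/\Phi))=U(G)$, and $\pi_\Phi$ restricts to a homeomorphism $U(G)\cong U(G/\Phi)$.
\end{proposition}

\begin{proof}
Every maximal subgroup contains $\Phi$, which gives the first claim. Let $\mathcal I$ be the ideal generated by the $R(G/N)$ for $N$ maximal, in $\K(G/\Phi)$ or in $\K(G)$. By Lemma \ref{lem:ff}, the functor $\K(G/\Phi)/\mathcal I\to\K(G)/\mathcal I$ is fully faithful. In its target every $R(G/L)$ with $L\ne G$ vanishes, so the target is generated by $\one$. The functor is therefore an equivalence.
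\end{proof}

\begin{construction}\label{con:psi}
Let $K\le G$. The sums of modules $R(G/L)$ with $K\not\le L$ form a tensor ideal $\mathcal I_K$ of $\perm(G)$. Such a module is free over $R(K/K\cap L)$, and $K/K\cap L\ne0$, so its $K$-invariants map to zero in its $K$-coinvariants. Hence a map between modules with trivial $K$-action that factors through $\mathcal I_K$ is zero. It follows that inflation gives a tensor equivalence
\[
\perm(G/K)\xrightarrow{\ \sim\ }\perm(G)/\mathcal I_K .
\]
We obtain a full tensor functor $\perm(G)\to\perm(G/K)$, which kills exactly the maps that factor through $\mathcal I_K$. Applied degreewise, it gives the \emph{modular fixed points} functor
\[
\Psi^K\colon\K(G)\to\K(G/K),\qquad\Psi^K\circ\Infl\cong\mathrm{id}.
\]
Thus $\psi^K=\Spc(\Psi^K)$ is a continuous section of $\pi_K$.
\end{construction}

\begin{definition}
For $K\le H\le G$ and $\pp\in V_{H/K}=\Spc(\D(H/K))$, let $\PP(H,K,\pp)$ be the preimage of $\pp$ under
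\[
\K(G)\xrightarrow{\Res_H}\K(H)\xrightarrow{\Psi^K}\K(H/K)\longrightarrow\D(H/K).
\]
It depends continuously on $\pp$. We abbreviate $\PP(G,K,\pp)$ to $\PP(K,\pp)$.
\end{definition}

\begin{lemma}\label{lem:functorial}
The following hold.
\begin{enumerate}
\item For $K\le H'\le H$, we have $\PP(H',K,\pp)=\PP(H,K,\Res^{-1}\pp)$.
\item For $L\le K\le H$, we have $\psi^L\PP(H/L,K/L,\pp)=\PP(H,K,\pp)$.
\item For any $K,L\le G$, we have $\pi_L\PP(K,\pp)=\PP((K+L)/L,\Infl^{-1}\pp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tensor functor on $\perm(G)$ that kills $\mathcal I_K$ is determined by its restriction to $\perm(G/K)$. This shows that $\Psi^K$ commutes with restriction to subgroups containing $K$, and that $\Psi^{K/L}\Psi^L\cong\Psi^K$ for $L\le K$. Applied to $G/L$, it also shows that $\Psi^K\Infl_{G/L}\cong\Infl\Psi^{(K+L)/L}$. Now use the naturality of $\Comp$.
\end{proof}

The next lemma recognizes the primes in the image of $\psi^K$. We will apply it both to the identity functor and to the functor $\K(G)\to\D(G,K)$.

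\begin{lemma}\label{lem:nil}
Let $K\le G$, let $T\colon\K(G)\to\LL$ be a tt-functor, and let $\QQ\in\Spc(\LL)$. Assume the following.
\begin{enumerate}
\item $\Hom(Tx,Ty)=0$ whenever $x$ lives in degrees $\ge m$ and $y$ in degrees $<m$.
\item For each $L$ with $K\not\le L$, there is an $s\in\K(G)$ such that $Ts\notin\QQ$ and $T(s\otimes R(G/L))=0$.
\end{enumerate}
Then $\PP=T^{-1}\QQ$ satisfies $\PP=\psi^K\pi_K(\PP)$.
\end{lemma}

\begin{proof}
We first claim that if $\Psi^K(f)=0$, then $T(s\otimes f^{\otimes n})=0$ for some $n$ and some $s\notin\PP$. By rigidity we may take $f\colon\one\to y$. Since $\Psi^K$ is full on modules, we may change $f$ by a homotopy so that its component $f_0\colon R\to y_0$ factors through some $w\in\mathcal I_K$. A tensor product of objects from (2) gives an $s\notin\PP$ with $T(s\otimes w)=0$.

The map $f$ factors through a map $f'\colon\one\to y_{\le0}$ to the brutal truncation. Consider the triangle $y_{<0}\to y_{\le0}\to y_0$. Since $T(s\otimes f_0)=0$, the map $T(s\otimes f')$ factors through $T(s\otimes y_{<0})$. By iteration, $T(s\otimes f^{\otimes n})$ factors through $T(s\otimes y_{<0}^{\otimes n})$. For large $n$ it vanishes by (1), which proves the claim.

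Now suppose $\Psi^Kx\cong\Psi^Kx'$ and $x\in\PP$. Let $\xi$ be the fiber of the coevaluation of $x$. Then $\Psi^K(\xi\otimes x')=0$, so $T(s\otimes\xi^{\otimes n}\otimes x'^{\otimes n})=0$ for suitable $n$ and $s\notin\PP$. Hence $T(s\otimes x'^{\otimes n})\in\langle Tx\rangle\subseteq\QQ$, and so $x'\in\PP$. Applying this in both directions to $x$ and $\Infl\Psi^Kx$ gives the result.
\end{proof}

\section{Tensor invertible objects}\label{sec:inv}

\begin{construction}
Let $N<G$ be a maximal subgroup, and fix an isomorphism $k(G/N)\cong k[t]/(t^p)$. Define
\[
u_N=\bigl(R(G/N)\xrightarrow{\ t\ }R(G/N)\longrightarrow R\bigr),
\]
in degrees $2,1,0$. We use this complex for $p=2$ as well. Let $a_N\colon\one\to u_N$ be the inclusion of the degree zero term, and let $b_N\colon\one\to u_N[-2]$ send $1$ to $t^{p-1}$.

The map $b_N$ is a quasi-isomorphism. In $\D(G/N)$, the class $\zeta_N=b_N^{-1}a_N$ is the periodicity class, which spans $\hh(G/N)$. We use the same symbol for its inflations. In a tt-category where $a_N$ becomes invertible, we put $z_N=a_N^{-1}b_N\in\End^{-2}(\one)$.
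\end{construction}

\begin{lemma}\label{lem:u}
The object $u_N$ is invertible. We have $\langle\cone a_N\rangle=\langle R(G/N)\rangle$, and $\cone(b_N)\otimes R(G/L)=0$ for every $L\le N$. In particular, $\cone(a_N)\otimes\cone(b_N)=0$.
\end{lemma}

\begin{proof}
By base change and inflation, we may assume $R=k$ and $N=0$; for $L\le N$, note that $R(G/L)$ is a summand of $R(G/N)\otimes R(G/L)$. The coevaluation $\one\to u_N\otimes u_N^\vee$ is a quasi-isomorphism. Its target has free terms, except for one trivial summand onto which $\one$ projects isomorphically. Its cone is thus homotopy equivalent to a bounded acyclic complex of free modules, and so is zero. The complex $\cone(b_N)\otimes kG$ is also bounded, acyclic and free. Finally, $\cone(a_N)$ is a shift of the cone of the nilpotent endomorphism $t$ of $kG$.
\end{proof}

\begin{remark}\label{rem:ab}
If $K\le N$, then $\Psi^K$ sends $u_N$, $a_N$ and $b_N$ to the same data for $G/K$. Otherwise it sends them to $\one$, the identity and zero. Consequently:
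\begin{enumerate}
\item $\cone(b_N)\in\PP(K,\pp)$ if and only if $K\le N$;
\item $\cone(a_N)\in\PP(K,\pp)$ if and only if $K\not\le N$ or $\zeta_N\notin\pp$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:open}
Let $E$ be elementary, and let $N_1,\dots,N_r$ be maximal subgroups with zero intersection. Then the quotient of $\K(E)$ by $\langle\cone(b_{N_i})\rangle_i$ is equivalent to $\D(E)$. The same holds for $\widetilde\K(E)$.
\end{lemma}

\begin{proof}
The ideal is generated by the cone of the dual
\[
\xi\colon J=\bigotimes_iu_{N_i}^\vee[2]\longrightarrow\one
\]
of $\bigotimes_ib_{N_i}$. The complex $(u_{N_i}^\vee[2])^{\otimes n}$ lives in degrees $\ge0$, and it is free over $R(E/N_i)$ in degrees $<2n$. By Lemma \ref{lem:mackey}, $J^{\otimes n}$ is free over $RE$ in degrees $<2n$. As $\xi^{\otimes n}$ is a quasi-isomorphism, $J^{\otimes n}$ agrees in this range with a free resolution of $R$. So \eqref{eq:loc} and \eqref{eq:rel} give the same groups. The functor to $\D(E)$ is therefore fully faithful, and its target is generated by $\one$.
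\end{proof}

\section{The Balmer spectrum as a set}

\begin{proposition}\label{prop:elemset}
Let $E$ be elementary. The map
\[
\bigsqcup_{K\le E}V_{E/K}\longrightarrow\Spc(\K(E)),\qquad(K,\pp)\mapsto\PP(K,\pp),
\]
is bijective. The point $\PP(K,\pp)$ lies in $U(E)$ if and only if $(E,K,\pp)$ is reduced.
\end{proposition}

\begin{proof}
Let $\PP$ be a prime, and let $K$ be the intersection of the maximal subgroups $N$ with $\cone(b_N)\in\PP$. Suppose $K\not\le L$. As $E$ is semisimple, some maximal $N\ge L$ does not contain $K$. Then $s=\cone(b_N)$ is not in $\PP$, and $s\otimes R(E/L)=0$. Lemma \ref{lem:nil}, applied to the identity functor, gives $\PP=\psi^K\pi_K(\PP)$.

The group $K$ is already a finite intersection of subgroups $N$ with $\cone(b_N)\in\PP$. So $\pi_K(\PP)$ comes from $\D(E/K)$ by Lemma \ref{lem:open}, and the map is surjective.

The point $\PP(K,\pp)$ determines $K$ by Remark \ref{rem:ab}(1). It then determines $\pp$, by applying $\pi_K$ and Lemma \ref{lem:open}. The last claim is Remark \ref{rem:ab}(2).
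\end{proof}

\begin{theorem}\label{thm:set}
Every prime $\PP$ of $\K(G)$ equals $\PP(H,K,\pp)$ for a unique reduced triple, and $H=H(\PP)$.
\end{theorem}

\begin{proof}
By \eqref{eq:strata}, it is enough to list the points of $U(H)$. By Proposition \ref{prop:frattini}, the section $\psi^{\Phi(H)}$ maps $U(H/\Phi(H))$ bijectively onto $U(H)$. Now apply Proposition \ref{prop:elemset} and Lemma \ref{lem:functorial}(2).
\end{proof}

\section{Lifting specializations}

In this section we show that degenerations give specializations. This requires a finiteness statement.

\begin{lemma}\label{lem:fg}
Let $\K(G)\to\LL$ be a tt-functor, and let $A\to\End^*_\LL(\one)$ be a map from a Noetherian evenly graded commutative $k$-algebra. Suppose that $\Hom^*_\LL(\one,y)$ is finite over $A$ for all $y$. Then, in $\LL/\langle\cone a_N\rangle$, every $\Hom^*(\one,y)$ is finite over $A[z_N]$.
\end{lemma}

\begin{proof}
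We drop the subscript $N$. Put
\[
X_q=\Hom^*_\LL(\one,u^{\otimes q}\otimes y),\qquad Y_q=\Hom^*_\LL(\one,\cone(a)\otimes u^{\otimes q}\otimes y).
\]
Let $a$ act by inserting a factor $u$ on the left, and let $b$ act by inserting a factor $u$ next to $y$. There are exact sequences $X_q\xrightarrow{a}X_{q+1}\to Y_q$, compatible with $b$. Let $Z_q\subseteq Y_q$ be the image of $X_{q+1}$.

The maps $b\colon Y_q\to Y_{q+1}$ are bijective by Lemma \ref{lem:u}, and $bZ_q\subseteq Z_{q+1}$. Since $Y_0$ is Noetherian, equality holds for large $q$. Hence $X_{q+1}=aX_q+bX_q$ for all $q\ge q_0$, for some $q_0$.

By \eqref{eq:loc}, the module in the statement is the colimit of the $X_q$ along $a$. The symmetry of $u\otimes u$ is a scalar in $k^\times$, so on the colimit $b$ acts as $z$ up to such scalars. Thus $X_{q_0}$ generates the colimit over $A[z]$.
\end{proof}

\begin{proposition}\label{prop:lift}
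Let $C\le G$ with $C\cap\Phi(G)=0$. If $\qq\in V_G$ degenerates to $\rr\in V_{G/C}$ along $C$, then $\PP(0,\qq)\spz\PP(C,\rr)$.
\end{proposition}

\begin{proof}
We work in $\LL=\D(G,C)$, on which $S(G/C)$ acts. Fix an object $d\in\K(G)$ outside $\PP(0,\qq)$, and a finite set $\F$ of maximal subgroups not containing $C$. We claim that the set
\[
X(d,\F)=\{\QQ\in\Spc(\LL)\mid d\notin\QQ,\ \Comp(\QQ)=\rr,\ \cone(b_N)\notin\QQ\text{ for }N\in\F\}
\]
is not empty.

Let $\LL_\F=\LL/\langle\cone a_N\rangle_{N\in\F}$ and $A=S(G/C)[z_N]_{N\in\F}$. By Recollection \ref{rec:relative}, Lemma \ref{lem:fg} and rigidity, all graded morphism groups of $\LL_\F$ are finite $A$-modules. Since $\zeta_N\notin\qq$ for $N\in\F$, the preimage of $\qq$ under $\LL\to\D(G)$ defines a prime $\QQ_0$ of $\LL_\F$. Its image in $\Spec^hA$ is the ideal of polynomials that vanish at $\qq$ under $z_N\mapsto\zeta_N^{-1}$. By hypothesis, this ideal lies in the prime
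\[
\nn=\rr A+(z_N)_{N\in\F}.
\]

If a homogeneous $f\in A$ acts as zero on $d$, then $d\in\langle\cone f\rangle$. As $d\notin\QQ_0$, we get $f\in\Comp(\QQ_0)\subseteq\nn$. Hence $\Hom^*(d,d)_\nn\ne0$. Let $\kappa$ be the tensor product of the cones of finitely many homogeneous generators of $\nn$. The long exact sequences and Nakayama's lemma give $\Hom^*(d,d\otimes\kappa)_\nn\ne0$.

So $d\otimes\kappa$ is not killed by any homogeneous element outside $\nn$. It therefore does not lie in the ideal generated by the cones of those elements. Some prime $\QQ$ contains this ideal but not $d\otimes\kappa$. Then $d\notin\QQ$ and $\Comp(\QQ)=\nn$, so $\QQ$ gives a point of $X(d,\F)$. This proves the claim.

The sets $X(d,\F)$ are closed in the constructible topology, and the family is directed under tensor products of the $d$ and unions of the $\F$. By compactness they have a common point $\QQ$. Its preimage $\PP$ in $\K(G)$ is contained in $\PP(0,\qq)$. It remains to show that $\PP=\PP(C,\rr)$.

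We check the hypotheses of Lemma \ref{lem:nil} for $\K(G)\to\LL$ and $K=C$. The first is in Recollection \ref{rec:relative}. For the second, let $C\not\le L$. The group $C$ embeds in the semisimple group $G/\Phi(G)$, so a simple quotient of $C/(C\cap L)$ extends to $G$. This gives a maximal $N<G$ with $C\not\le N$ and $C\cap L\le N$. The object $s=\cone(b_N)$ is not in $\QQ$. By Lemmas \ref{lem:mackey} and \ref{lem:u}, the complex $s\otimes R(G/L)$ is contractible over $C$, so it vanishes in $\LL$.

Thus $\PP=\psi^C\pi_C(\PP)$. The functor $\K(G/C)\to\LL$ factors through $\D(G/C)$, and $\Comp(\QQ)=\rr$. By Recollection \ref{rec:coh}, $\pi_C(\PP)=\PP(0,\rr)$, as required.
\end{proof}

\begin{theorem}\label{thm:elem}
Let $E$ be elementary. Then $\PP(K,\pp)\spz\PP(K',\pp')$ if and only if $K\le K'$ and $\pp$ degenerates to $\pp'$ along $K'/K$.
\end{theorem}

\begin{proof}
For sufficiency, apply Proposition \ref{prop:lift} to $E/K$, and then apply $\psi^K$.

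Conversely, suppose $\PP'=\PP(K',\pp')\subseteq\PP=\PP(K,\pp)$. By Remark \ref{rem:ab}, every maximal subgroup that contains $K'$ contains $K$, so $K\le K'$. The same remark shows that $\zeta_N\notin\pp$ whenever $N$ contains $K$ but not $K'$.

In $\K(E)/\PP'$, the $a_N$ for these $N$ are invertible, and $S(E/K')$ acts through Lemma \ref{lem:open}. We obtain a continuous map from $\Spc(\K(E)/\PP')$ to $\Spec^hS(E/K')[z_N]_N$. By Remark \ref{rem:ab}, it sends $\PP'$ to the prime generated by $\pp'$ and the $z_N$. It sends $\PP$ to the ideal of polynomials that vanish at $\pp$ under $z_N\mapsto\zeta_N^{-1}$. By continuity, the second prime is contained in the first.
\end{proof}

\section{Reduction to additive sections}

\begin{remark}\label{rem:M23}
Consider reduced triples $(H,K,\pp)$ and $(H',K',\pp')$ with $H'\le H$, and regard the corresponding primes $\PP$ and $\PP'$ as points of $\Spc(\K(H))$. Note that $\Phi(H)\le K$. By Lemma \ref{lem:functorial} and Theorem \ref{thm:elem}, conditions (M2) and (M3) together say precisely that
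\[
\pi_{\Phi(H)}(\PP)\spz\pi_{\Phi(H)}(\PP').
\]
\end{remark}

\begin{proposition}\label{prop:move}
A move from $(H,K,\pp)$ to $(H',K',\pp')$ gives a specialization $\PP(H,K,\pp)\spz\PP(H',K',\pp')$.
\end{proposition}

\begin{proof}
We may assume $H=G$. Let $K_0=K\cap K'$. The group $G/K_0$ embeds in $G/K\times G/K'$, so it is additive. By (M2) and the modular law, $K=K_0+\Phi(G)$, and hence $\Phi(G/K_0)=K/K_0$. Both points come from $G/K_0$ through $\psi^{K_0}$. We may therefore assume that $G$ is additive, that $K=\Phi(G)$, and that $C=K'$ meets $\Phi(G)$ trivially.

Put $E=G/K$ and identify $C$ with its image in $E$. By Lemma \ref{lem:h}(1), the spaces $\hh(E)$ and $\hh(G/C)$ are subspaces of $\hh(G)$, with sum $\hh(G)$ and intersection $\hh(E/C)$. So there is a subspace $\mathfrak w$ such that
\[
S(G)=S(E)\otimes\Sym\mathfrak w,\qquad S(G/C)=S(E/C)\otimes\Sym\mathfrak w.
\]
Let $\qq=\pp S(G)$, a homogeneous prime. The points $\PP(0,\qq)$ and $\PP(K,\pp)$ have the same image under $\pi_K$, and this image lies in $U(E)$. By Proposition \ref{prop:frattini} they are equal.

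Write $\PP(H',K',\pp')=\PP(C,\rr)$, using Lemma \ref{lem:functorial}(1). Condition (M3) says that $\pp$ degenerates to $\rr\cap S(E/C)$ along $C$. Suppose $f\in S(G/C)[z_N]_N$ vanishes at $\qq$, and expand $f$ in the monomials in a basis of $\mathfrak w$. That basis is algebraically independent over $S(E)/\pp$, so each coefficient vanishes at $\pp$. The constant term of each coefficient therefore lies in $\rr$, and so does $f(0)$. Thus $\qq$ degenerates to $\rr$ along $C$, and Proposition \ref{prop:lift} applies.
\end{proof}

We now show that there are no other specializations. The next lemma takes the place of Koszul objects. Its proof uses acyclic complexes that need not consist of permutation modules, and then returns to $\K(G)$ through Lemma \ref{lem:ff}.

\begin{lemma}\label{lem:uniform}
Let $\PP=\PP(H,K,\pp)$ with $H/K$ elementary, and suppose that $G/K$ is not additive. Then there is a maximal subgroup $M\ge H$ such that, in $\K(G)/\PP$, we have $a_M\otimes x=0$ for every $x\in\langle R(G/H)\rangle$.
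\end{lemma}

\begin{proof}
By Lemma \ref{lem:h}(3), there is a maximal $M\ge H$ such that $\zeta_M=0$ in $\hh(G/K)$. Then $a_M$ vanishes in $\D(G/K)$. So in $\widetilde\K(G/K)$ it factors through a bounded acyclic complex $J$, which we inflate to $G$.

Let $\langle\PP\rangle$ be the ideal of $\widetilde\K(G)$ generated by $\PP$. By Lemma \ref{lem:mackey},
\[
\mathcal J=\{y\in\widetilde\K(H)\mid\Ind_Hy\in\langle\PP\rangle\}
\]
is a tt-ideal. By Remark \ref{rem:ab} and Proposition \ref{prop:res}, it contains $\cone(b_N)$ for every maximal subgroup $N$ of $H$ that contains $K$. By Lemma \ref{lem:open}, these cones generate the acyclic complexes in $\widetilde\K(H/K)$. Hence $\Res_HJ\in\mathcal J$, that is, $J\otimes R(G/H)\in\langle\PP\rangle$.

It follows that $J\otimes x=0$ in $\widetilde\K(G)/\langle\PP\rangle$ for every $x\in\langle R(G/H)\rangle$, and so $a_M\otimes x=0$ there. The functor $\K(G)/\PP\to\widetilde\K(G)/\langle\PP\rangle$ is faithful by Lemma \ref{lem:ff}.
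\end{proof}

\begin{proposition}\label{prop:between}
Let $(H,K,\pp)$ be a reduced triple with $G/K$ not additive, and let $\PP=\PP(H,K,\pp)$. If $\QQ\in U(G)$ and $\QQ\spz\PP$, then there is a prime $\QQ'$ with
\[
\QQ\spz\QQ'\spz\PP\qquad\text{and}\qquad H<H(\QQ')<G.
\]
\end{proposition}

\begin{proof}
Take $M$ as in Lemma \ref{lem:uniform}. We work in $\K(G)/\PP$, whose spectrum consists of the generalizations of $\PP$ and whose zero ideal is prime. Here $b_M$ is invertible, since $K\le M$. Put $\zeta=b_M^{-1}a_M$. Then $\supp(\cone\zeta)=\supp R(G/M)$, and $\cone\zeta\ne0$ because $H\le M$.

Any point of $\overline{\{\QQ\}}\cap\supp(\cone\zeta)$ outside $\supp R(G/H)$ can serve as $\QQ'$. Suppose there is no such point. The closure of $\QQ$ is the directed intersection of the sets $\supp(d)$ for $d\notin\QQ$. By compactness of the constructible topology, there is a $d\notin\QQ$ with
\[
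\supp(d)\cap\supp(\cone\zeta)\subseteq\supp R(G/H).
\]
Then $d\otimes\cone(\zeta^2)\in\langle R(G/H)\rangle$, so $\zeta$ acts as zero on this object by Lemma \ref{lem:uniform}.

In the triangle $d[-4]\xrightarrow{\zeta^2}d\to d\otimes\cone(\zeta^2)$, the second map therefore kills $\zeta\cdot\mathrm{id}_d$. Hence $\zeta\cdot\mathrm{id}_d=\zeta^2r$ for some $r\in\End^{-2}(d)$. With $e=\zeta r$, we get $\zeta(1-e)=0$.

The element $\zeta$ is central, and it is nilpotent on $\cone\zeta$. So $e\otimes\cone\zeta$ is nilpotent, which gives $\cone(1-e)\otimes\cone\zeta=0$. As the zero ideal is prime, $1-e$ is invertible. Thus $\zeta$ acts as zero on $d$, and $d\in\langle\cone\zeta\rangle$. But $\cone\zeta\in\QQ$, because $\QQ\in U(G)$. This contradicts $d\notin\QQ$.
\end{proof}

\begin{theorem}\label{thm:moves}
The specialization order of $\Spc(\K(G))$ is the transitive closure of the relation given by moves.
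\end{theorem}

\begin{proof}
One inclusion is Proposition \ref{prop:move}. For the other, let $\PP(H,K,\pp)\spz\PP(H',K',\pp')$, where both triples are reduced. Then $H'\le H$, and we argue by induction on $\ell(H/H')$. By Proposition \ref{prop:res}, the specialization holds in $\Spc(\K(H))$.

If $H/K'$ is additive, which includes the case $H=H'$, then (M1) holds. Conditions (M2) and (M3) follow from Remark \ref{rem:M23} and the continuity of $\pi_{\Phi(H)}$. So the specialization is a move. Otherwise, Proposition \ref{prop:between} applied to $H$ splits it into two specializations, and the induction hypothesis applies to both.
\end{proof}

The spectrum may fail to be Noetherian, so its order alone need not determine its topology. The missing information is the following.

\begin{proposition}\label{prop:patch}
Let $L\le H\le G$ with $H/L$ elementary, and let $f\in S(H/L)$ be homogeneous. Let $Z(H,L,f)$ be the set of points $\PP(H',K',\pp')$, given by reduced triples, such that
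\[
H'\le H,\qquad K'\le L,\qquad f\text{ maps into }\pp'\subseteq S(H'/K').
\]
These sets and their complements generate the constructible topology. A subset of $\Spc(\K(G))$ is closed if and only if it is closed in that topology and stable under moves.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:open}, $V_{H/L}$ is a quasi-compact open subset of $\Spc(\K(H/L))$. By Lemma \ref{lem:functorial}, $Z(H,L,f)$ is the image under $\rho_H$ of the preimage under $\pi_L$ of the zero locus of $f$ in $V_{H/L}$. It is therefore constructible.

These sets separate points. Indeed, for a point with reduced triple $(H',K',\pp')$, the sets $Z(H,H,0)$ detect $H'$, the sets $Z(H',L,0)$ then detect $K'$, and the sets $Z(H',K',f)$ detect $\pp'$. Clopen sets that separate the points of a compact space generate its topology, together with their complements. Finally, a subset of a spectral space is closed exactly when it is constructibly closed and stable under specialization.
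\end{proof}

\begin{corollary}\label{cor:noeth}
Let $R\ne0$. Then $\Spc(\K(G))$ is Noetherian if and only if $G$ has no section isomorphic to $\alpha_p\times\alpha_p$.
\end{corollary}

\begin{proof}
If there is no such section, every subgroup of $G$ has finitely many maximal subgroups, so $G$ has finitely many subgroups. The spectrum is then a finite union of continuous images of the Noetherian spaces $V_{H/K}$.

Let $E=\alpha_p\times\alpha_p$, and choose distinct maximal subgroups $N_1,N_2,\dots$ of $E$. By Remark \ref{rem:ab}, the closed sets $\bigcap_{i\le n}\supp(\cone b_{N_i})$ strictly decrease with $n$. If $E\cong H/K$, then $\rho_H\psi^K$ embeds $\Spc(\K(E))$ in $\Spc(\K(G))$.
\end{proof}

\section{Generic points and Newton polygons}

From now on $R=k$. For $H\le G$, put $\eta_H=\PP(H,\Phi(H),0)$.

\begin{lemma}\label{lem:generic}
If $E$ is elementary, then $\eta_E$ specializes to every point of $\Spc(\K(E))$. If $\PP(K,\pp)\spz\PP(K',\pp')$ are distinct points, then
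\[
\dim S(E/K')/\pp'<\dim S(E/K)/\pp .
\]
\end{lemma}

\begin{proof}
We use Theorem \ref{thm:elem}. Let $f\in S(E/K')[z_N]_N$ vanish identically under $z_N\mapsto\zeta_N^{-1}$. Choose a linear form $\lambda$ on $\hh(E)$ that is zero on $\hh(E/K')$ and nonzero on the finitely many $\zeta_N$ that occur in $f$. This is possible because $k$ is infinite and these $\zeta_N$ restrict nontrivially to $K'$. Evaluate the relation at $\mu+t\lambda$, for an arbitrary linear form $\mu$, and let $t$ tend to infinity. This gives $f(0)=0$, which proves the first claim.

The second claim is clear if $K=K'$. Otherwise choose a maximal $N$ that contains $K$ but not $K'$. Then $S(E/K')/\pp'$ is a proper quotient of the subalgebra generated by $S(E/K')$ and $\zeta_N^{-1}$ in the fraction field of $S(E/K)/\pp$.
\end{proof}

\begin{definition}
A group is \emph{soft} if all of its quotients of order $p^2$ are additive.
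\end{definition}

Additive groups are soft, and so are quotients of soft groups. A constant group is soft only if it is elementary.

\begin{lemma}\label{lem:soft}
If $G$ is soft and its largest additive subgroup is elementary, then $G$ is elementary.
\end{lemma}

\begin{proof}
The \'etale part of $G$ is elementary, so we may assume that $G$ is connected. The hypothesis then says that $F\MM\subseteq V\MM$ for $\MM=\MM(G)$, and we must show that $V\MM=0$.

Suppose not, and choose $X=V^j\MM$ with $VX\ne0=V^2X$. We have $FX\subseteq VX$, and hence $pX=0$. Choose a $k$-subspace $X_0\subseteq X$ that $V$ maps bijectively onto $VX$. The operator $V^{-1}F$ on $X_0$ is semilinear for the square of Frobenius. Since $k$ is algebraically closed, it kills or fixes some $m\ne0$. Then $Fm$ is $0$ or $Vm$, so $km+kVm$ is a submodule of length two on which $V\ne0$. This contradicts softness.
\end{proof}

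\begin{theorem}\label{thm:soft}
Let $H\le G$, and let $(H',K',\pp')$ be a reduced triple. Then $\eta_H\spz\PP(H',K',\pp')$ if and only if $H'\le H$ and $H/K'$ is soft. In particular, $\Spc(\K(G;k))$ is irreducible if and only if $G$ is soft.
\end{theorem}

\begin{proof}
The condition $H'\le H$ is necessary, so we assume it and work in $\K(H)$. Suppose that $H/K'$ has a quotient $Q=H/L$ of order $p^2$ that is not additive. Then $\dim\hh(Q)=1$ by \eqref{eq:h}, so $kQ\cong k[t]/(t^{p^2})$. Consider the acyclic complex
\[
c=\bigl(k\longrightarrow kQ\xrightarrow{\ t\ }kQ\longrightarrow k\bigr).
\]
Since $K'\le L$, we have $c\in\PP(H',K',\pp')$. Since $\Phi(H)\not\le L$, the complex $\Psi^{\Phi(H)}c$ is a sum of two shifts of $\one$, so $c\notin\eta_H$. Thus softness is necessary.

For the converse, recall that $\PP(H',K',\pp')$ has the form $\PP(H,K',\rr)$, so it is a specialization of $\PP(H,K',0)$. It is therefore enough to prove that $\eta_H\spz\PP(H,K,0)$ whenever $H/K$ is soft. We use induction on $\ell(H/K)$.

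Let $B/K$ be the largest additive subgroup of $H/K$, and put $K_1=K+\Phi(B)$. If $K_1=K$, then $H/K$ is elementary by Lemma \ref{lem:soft}, and Lemma \ref{lem:generic} gives the claim. Otherwise, we use the equalities
\[
\PP(H,K,0)=\PP(B,K,0)=\PP(B,K_1,0).
\]
The first follows from Lemma \ref{lem:h}(2). For the second, $\hh(B/K_1)\to\hh(B/K)$ is injective, so both points have the same image in $U(B/\Phi(B))$, and Proposition \ref{prop:frattini} applies. The last point is a specialization of $\PP(H,K_1,0)$. As $H/K_1$ is soft and shorter than $H/K$, the induction hypothesis finishes the proof of the first statement.

If $G$ is soft, then $\eta_G$ specializes to every point. Conversely, a generic point of the whole spectrum lies in $U(G)$, so it is $\eta_G$ by Lemma \ref{lem:generic} and Proposition \ref{prop:frattini}. It specializes to $\PP(0,0,0)$, so $G$ is soft.
\end{proof}

\begin{corollary}\label{cor:dim}
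If every soft section of $G$ has length at most $\delta$, then $\Spc(\K(G;k))$ has Krull dimension less than $(\delta+1)^2$.
\end{corollary}

\begin{proof}
Consider a strict chain $\PP_0\spz\cdots\spz\PP_m$ with reduced triples $(H_i,K_i,\pp_i)$. We have $\eta_{H_0}\spz\PP_0$, so $H_0/K_m$ is soft. Hence the decreasing sequence $H_i$ takes at most $\delta+1$ values. Each $H_i/\Phi(H_i)$ is soft, so it has length at most $\delta$. By Proposition \ref{prop:frattini} and Lemma \ref{lem:generic}, each value is taken at most $\delta+1$ times.
\end{proof}

We normalize the slopes of a $p$-divisible group as those of $F$ on its contravariant Dieudonn\'e module. Thus \'etale groups have slope $0$.

\begin{theorem}\label{thm:newton}
Let $X$ be a $p$-divisible group over $k$. The Krull dimension of $\Spc(\K(X[p^n];k))$ is unbounded in $n$ if and only if $X$ has a slope $\lambda$ with $0<\lambda<\frac12$.
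\end{theorem}

\begin{proof}
By Remark \ref{rem:mult}, we may discard the multiplicative part. Let $\MM$ be the Dieudonn\'e module of $X$ and let $h$ be its rank. The sections of the groups $X[p^n]$ correspond to the quotients $\Lambda/\Lambda'$, where $\Lambda'\subseteq\Lambda\subseteq\MM$ are lattices of full rank that are stable under $F$ and $V$.

Suppose that $\lambda=a/c$ is a slope, in lowest terms, with $0<2a<c$. By the Dieudonn\'e--Manin classification \cite{Man63}, a simple summand of $\MM[1/p]$ contains a lattice $\Lambda_0$ spanned by elements $e_i$, for $i\ge0$, with
\[
pe_i=e_{i+c},\qquad Fe_i=e_{i+a},\qquad Ve_i=e_{i+c-a}.
\]
Let $\Lambda_j$ be the span of the $e_i$ with $i\ge j$, and let $G_j$ be the group with module $\Lambda_0/\Lambda_j$. After rescaling $\Lambda_0$ and adding a lattice in a complementary summand, we see that $G_j$ is a section of $X[p^n]$ for large $n$.

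We claim that $G_j$ is soft. Suppose that $\Lambda_0/\Lambda_j$ has a submodule of length two containing an element $m$ with $Vm\ne0$. Then $Fm$ is a multiple of $Vm$. Let $v$ be maximal with $m\in\Lambda_v/\Lambda_j$. The corresponding indices for $Fm$ and $Vm$ are $v+a$ and $v+c-a$, and $v+a<v+c-a<j$. This is a contradiction.

The groups $G_j$ form a strictly increasing chain. By Theorem \ref{thm:soft}, $\eta_{G_j}\spz\eta_{G_{j-1}}\spz\cdots\spz\eta_{G_0}$. So the dimension is unbounded.

Now suppose that no slope lies in $(0,\frac12)$. By Corollary \ref{cor:dim}, it suffices to bound the length of a soft section. Its \'etale part is elementary, so has length at most $h$. For its connected part, we may assume that all slopes are at least $\frac12$.

The operator $\tau=V^{-1}F=p^{-1}F^2$ then has nonnegative slopes. By \cite[Lemma 9]{Zin01}, for any lattice $\Lambda$, the lattice
\[
\Lambda^+=\Lambda+\tau\Lambda+\dots+\tau^{h-1}\Lambda
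\]
is stable under $\tau$. Let $\Lambda/\Lambda'$ be the module of our soft section. Then $p^h\Lambda^+\subseteq\Lambda$ and $F\Lambda^+\subseteq V\Lambda^+$. The image $Y$ of $p^h\Lambda^+$ in $\Lambda/\Lambda'$ is the module of a soft group, and $FY\subseteq VY$. By Lemma \ref{lem:soft}, $pY=0$. Hence $p^{h+1}\Lambda\subseteq\Lambda'$, and the section has length at most $h(h+1)$.
\end{proof}

The slopes of an abelian variety are symmetric under $\lambda\mapsto1-\lambda$, so Theorem \ref{thm:C} follows.

\section{Examples}

We keep $R=k$, and write $\mathcal M_H=\PP(H,H,0)$. These are the closed points. Indeed, every $\PP(H,K,\pp)$ specializes to $\mathcal M_K$, and (M2) forces a move out of $\mathcal M_H$ to end at $\mathcal M_H$.

\begin{example}
Let $G$ be $\mathbb Z/p^n$ or $\alpha_{p^n}$. In both cases the subgroups form a chain $0=G_0<\dots<G_n=G$. The spectrum consists of the $2n+1$ points $\mathcal M_i=\mathcal M_{G_i}$ for $0\le i\le n$ and $\eta_i=\eta_{G_i}$ for $1\le i\le n$. The two topologies are different.

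For $\mathbb Z/p^n$, the closure of $\eta_i$ is $\{\mathcal M_{i-1},\eta_i,\mathcal M_i\}$. This is the one-dimensional zigzag found in \cite{BG25a}.

For $\alpha_{p^n}$, all sections are additive. The closure of $\eta_i$ therefore consists of all points with index at most $i$. The spectrum is irreducible of dimension $n$, with a maximal chain
\[
\eta_n\spz\eta_{n-1}\spz\cdots\spz\eta_1\spz\mathcal M_0 .
\]
The cohomological variety $V_G$ has dimension $n$, and it maps onto this chain. For $n\ge2$ it is infinite, so it does not embed in the spectrum.
\end{example}

\begin{example}
Let $G=\alpha_p\times\alpha_p$, whose maximal subgroups $N$ are indexed by $\mathbb P^1(k)$. The spectrum consists of the generic point $\eta_G$, the closed points $\mathcal M_0$, $\mathcal M_N$ and $\mathcal M_G$, and two further points $\eta_N$ and $\theta_N=\PP(G,N,0)$ for each $N$. Apart from those starting at $\eta_G$, the proper specializations are
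\[
\eta_N\spz\mathcal M_0,\qquad\eta_N\spz\mathcal M_N,\qquad\theta_N\spz\mathcal M_N,\qquad\theta_N\spz\mathcal M_G .
\]
There are infinitely many closed points, and the space is not Noetherian.
\end{example}

\begin{example}\label{ex:three}
Let $G$ be the group of order $p^3$ whose Dieudonn\'e module has basis $m,Fm,Vm$, with $F^2=V^2=p=0$. Every proper submodule is killed by $V$, so $G$ is soft but not additive. Theorem \ref{thm:soft} gives $\eta_G\spz\mathcal M_0$. This specialization is not a move, because (M1) fails. So the transitive closure in Theorem \ref{thm:moves} cannot be omitted.
\end{example}

\begin{example}
Abelian varieties of dimension at most two have all their slopes in $\{0,\frac12,1\}$, and so do ordinary and supersingular ones of any dimension. For all of these, the dimension of $\Spc(\K(A[p^n];k))$ is bounded in $n$. It is unbounded for an abelian threefold with slopes $\frac13$ and $\frac23$.
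\end{example}

\end{document}
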